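\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\X}{\mathbb X}
\newcommand{\K}{\mathbb K}
\newcommand{\T}{\mathbb T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Au}{\texttt{A2}}
\newcommand{\At}{\texttt{A3}}
\newcommand{\D}{\texttt{D}}
\newcommand{\Dav}{\texttt{D}_{\rm av}}
\newcommand{\one}{\mathbf 1}
\newcommand{\tri}[1]{|\!|\!|#1|\!|\!|_p}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sharp Lebesgue-type inequalities for the WCGA]{Sharp Lebesgue-type inequalities for the Weak Chebyshev Greedy Algorithm}
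\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the known Lebesgue-type inequalities for the Weak Chebyshev Greedy Algorithm (WCGA) remain true without the unconditionality hypothesis and without the logarithmic factor. We then find the exact order of the number of iterations needed to match the best $N$-term approximation in $L^p$, $1<p<\infty$, for two classical systems. It is $N^{\max\{1,1/(p-1)\}}$ for the trigonometric system and $N$ for the Haar system. This settles two problems of Temlyakov.
\end{abstract}

\maketitle

\section{Introduction}

Let $\X$ be a smooth Banach space over $\K=\mathbb R$ or $\mathbb C$, and let $\cD=\{\vp_i\}$ be a dictionary, that is, a family of unit vectors with dense span. We write $\Sigma_N$ for the set of linear combinations of at most $N$ elements of $\cD$, and $\sigma_N(f)=\dist(f,\Sigma_N)$. This paper studies how long a greedy algorithm must run before its error is comparable to $\sigma_N(f)$.

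For $f\neq0$, let $F_f\in\X^*$ be the unique functional with $\|F_f\|=1$ and $F_f(f)=\|f\|$. Fix $\tau\in(0,1]$. The following algorithm was introduced in \cite{Tem01}.

\smallskip\noindent{\bf Weak Chebyshev Greedy Algorithm (WCGA).}
Put $f_0=f$. If $f_n\ne0$, select $\vp_{i_{n+1}}\in\cD$ with
\[
|F_{f_n}(\vp_{i_{n+1}})|\ge\tau\sup_{\vp\in\cD}|F_{f_n}(\vp)|,
\]
and let $f_{n+1}$ be $f$ minus a best approximation to $f$ from the span $[\vp_{i_1},\dots,\vp_{i_{n+1}}]$. If $f_n=0$, put $f_{n+1}=0$.
\smallskip

Given $C>1$, let $\phi(N)=\phi(N;C,\tau)$ be the least $m$ such that the \emph{Lebesgue-type inequality}
\begin{equation}\label{leb}
\|f_m\|\le C\,\sigma_N(f)
\end{equation}
holds for all $f\in\X$ and all realizations of the algorithm. For a linearly independent infinite dictionary one has $\phi(N)\ge N$. The known upper bounds involve three properties.

\subsection*{Property $\D(s,c_1)$} Here $s>1$, $c_1>0$, and for all $f\neq0$ and $\vp\in\cD$,
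\[
\dist(f,[\vp])\le\|f\|\big(1-c_1|F_f(\vp)|^s\big).
\]

\subsection*{Properties $\Au(U)$ and $\At(r,V)$ of $\Sigma_N$} These require, respectively,
\[
\Big\|\sum_{i\in A}a_i\vp_i\Big\|\le U\Big\|\sum_{i\in B}a_i\vp_i\Big\|,
\qquad
\sum_{i\in A}|a_i|\le V|A|^r\Big\|\sum_{i\in B}a_i\vp_i\Big\|,
\]
for all scalars $a_i$ and all finite sets $A\subset B$ with $|A|\le N$. Here $0<r\le1$.

\smallskip
Under all three properties, Dilworth, Garrig\'os, Hern\'andez, Kutzarova and Temlyakov \cite{DGHKT} proved that, for an absolute constant $C$,
\begin{equation}\label{old}
\phi(N)\le C(s)\,c_1^{-1}\tau^{-s}\,\log(U+1)\,V^sN^{rs}.
\end{equation}
This extends a theorem of Temlyakov \cite{Tem14}, which builds on work of Zhang \cite{Zh} and of Livshitz and Temlyakov \cite{LT}. The condition $rs\ge1$ is assumed in \cite{Tem14} and is inherited by the proof of \eqref{old}. Garrig\'os \cite{Gar} later allowed functions other than powers in $\D$ and $\At$, and any $C>1$. His bound also contains $\log(U+1)$. Without $\Au$, these results have $\log(VN)$ in place of this factor.

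Our first result removes both the hypothesis $\Au$ and the logarithm.

\begin{theorem}\label{th_main}
Assume that $(\X,\cD)$ satisfies $\D(s,c_1)$ and that $\Sigma_N$ satisfies $\At(r,V)$. Let $0<\e\le1$. Then $\|f_m\|\le(1+\e)\,\sigma_N(f)$ for all $f\in\X$, provided that
\[
m\ge 16^{s+1}\,c_1^{-1}(\tau\e)^{-s}\,V^sN^{\max\{rs,1\}}.
\]
\end{theorem}

Our second result concerns the trigonometric system in $L^p(\T)$. The bound $\phi(N)\lesssim N^{\max\{1,p'-1\}}\log(N+1)$ was proved in \cite{Tem14}, where $p'=p/(p-1)$. Whether $O(N)$ iterations suffice is Open Problem 7.1 in \cite{Tem03}. The answer is affirmative exactly when $p\ge2$.

\begin{theorem}\label{th_trig}
Let $1<p<\infty$, and let $\cD$ be the normalized real or complex trigonometric system in $L^p(\T)$. For every $C>1$ and $\tau\in(0,1]$,
\[
\phi(N)\approx\begin{cases}N^{1/(p-1)}&\text{if }1<p<2,\\ N&\text{if }2\le p<\infty.\end{cases}
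\]
\end{theorem}

The same question for the Haar system is Open Problem 7.2 in \cite{Tem03}. It was solved in \cite{Tem14} for $p\le2$. For $p>2$ the known bound is $O(N^{2/p'})$, and its optimality is left open in \cite{DGHKT,Gar}. We prove a version of Theorem \ref{th_main} in which $\D$ need only hold on average over many iterations, and deduce the following.

\begin{theorem}\label{th_haar}
Let $1<p<\infty$, and let $\cD$ be the normalized Haar basis of $L^p[0,1]$, with the usual norm. Then $\phi(N)\approx N$ for every $C>1$ and $\tau\in(0,1]$.
\end{theorem}

The averaged property also applies to tensor products. Put
\[
\kappa=\kappa(p,d)=(d-1)\,|\tfrac12-\tfrac1p|.
\]
Let $\{h_I\}$ be the $L^p$-normalized tensor Haar basis on $[0,1]^d$. For $f=\sum c_Ih_I$, the Littlewood--Paley norm is $\tri f=\|Sf\|_p$, where $Sf=(\sum|c_Ih_I|^2)^{1/2}$.

\begin{theorem}\label{th_tensor}
Let $2<p<\infty$, $d\ge1$, $C>1$ and $\tau\in(0,1]$.
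\begin{enumerate}
\item[(a)] For the tensor Haar basis and the norm $\tri\cdot$,
\[
\phi(N)\approx N(1+\log N)^{p'\kappa}.
\]
\item[(b)] Let $\Psi$ be a normalized greedy (that is, unconditional and democratic) basis of $L^p[0,1]$. For its tensor power $\Psi^d$ and the usual norm of $L^p([0,1]^d)$,
\[
\phi(N)\lesssim N(1+\log N)^{p'(d+1)(\frac12-\frac1p)}.
\]
\end{enumerate}
\end{theorem}

The formula in (a) was obtained in \cite{DGHKT} for $1<p\le2$, so it now holds in the whole range. For $p>2$, the bound in \cite{DGHKT} is $O(N^{2/p'})$ in both (a) and (b). We do not determine the optimal power of the logarithm in (b).

Theorem \ref{th_main} is proved in \S\ref{S_main}, Theorem \ref{th_trig} in \S\ref{S_trig}, and the last two theorems in \S\ref{S_haar}.

\section{Preliminaries}

Constants implicit in $\lesssim$ and $\approx$ may depend on $p,d,\tau,C$ and the dictionary, but not on $N$ or $f$. A realization with $\tau=1$ is a realization for every $\tau$, so lower bounds need only be proved for $\tau=1$.

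\subsection{Norming functionals}
For a given realization we write
\[
\Gamma_n=\{i_1,\dots,i_n\},\qquad \lambda_n=\sup_{\vp\in\cD}|F_{f_n}(\vp)|\in(0,1]\quad(f_n\neq0).
\]
The norms $\|f_n\|$ are non-increasing. By smoothness and the characterization of best approximations (see \cite[\S2]{DGHKT}),
\begin{equation}\label{orth}
F_{f_n}(\vp_i)=0,\qquad i\in\Gamma_n .
\end{equation}
In particular, no index is selected twice. In $L^p$ we write $J(u)=|u|^{p-2}u$ and $\ip uv=\int u\bar v$, so that $|F_f(\vp)|=\|f\|_p^{1-p}|\ip{Jf}{\vp}|$.

\subsection{Known facts in $L^p$}\label{S_facts}
We use the following results; see \cite[\S2 and \S7]{DGHKT}.
\begin{enumerate}
\item[(F1)] Every dictionary in $L^p$ satisfies $\D(s,c_1)$ with $s=\max\{2,p'\}$ and $c_1=c_1(p)$.
\item[(F2)] A normalized greedy basis $\Psi$ of $L^p[0,1]$, such as the Haar basis, satisfies $\At(1/p',V)$ with $V$ independent of $N$. If $p\ge2$, so does $\Psi^d$.
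\item[(F3)] If $p\ge2$ and $A$ is a set of $m$ elements of $\Psi^d$, then
\[
\Big\|\Big(\sum_{\vp\in A}|\vp|^2\Big)^{1/2}\Big\|_p\lesssim m^{1/p}(1+\log m)^{\kappa}.
\]
\end{enumerate}
In \cite{KPT} the bound (F3) is proved for $\|\sum_{\vp\in A}\pm\vp\|_p$, and the form above follows from Khintchine's inequality.

\section{Proof of Theorem \ref{th_main}}\label{S_main}

\subsection{An averaged form of property $\D$}

\begin{definition}
Let $L:(0,1]\to\mathbb N$. We say that $(\X,\cD,\tau)$ satisfies $\Dav(L)$ if the following holds for every realization of the WCGA, every $n\ge0$ and every $\eta\in(0,1]$: if $f_j\neq0$ and $\lambda_j\ge\eta$ for $n\le j<n+L(\eta)$, then $\|f_{n+L(\eta)}\|\le\frac12\|f_n\|$. We put
\[
L^*(\eta)=\sum_{i\ge0:\ 2^i\eta\le1}L(2^i\eta).
\]
\end{definition}

\begin{theorem}\label{th_gen}
Assume $\Dav(L)$. Let $H(1),\dots,H(N)\ge1$ be such that
\begin{equation}\label{A3H}
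\sum_{i\in A}|a_i|\le H(k)\Big\|\sum_{i\in B}a_i\vp_i\Big\|,\qquad A\subset B\text{ finite},\quad |A|\le k\le N.
\end{equation}
For $0<\e\le1$ define
\[
t(k)=L^*\Big(\frac{\e}{16H(k)}\Big),\qquad \beta=\max_{1\le k\le N}\frac{t(k)}k .
\]
Then $\|f_m\|\le(1+\e)\sigma_N(f)$ for all $f\in\X$ and all $m\ge4\beta N$.
\end{theorem}

We use a dyadic count of the selected coefficients, as in \cite{Zh,LT,Tem14}. Those papers follow the norm of the part of a sparse approximant that has not yet been selected, and $\Au$ is needed to control it. We follow the $\ell^1$ norm of its coefficients instead.

Suppose that the theorem fails. Then there are $m\ge4\beta N$, $f$, and $\Phi=\sum_{i\in T}a_i\vp_i$ with $|T|\le N$, such that
\begin{equation}\label{contra}
\|f_n\|>(1+\e)\|f-\Phi\|,\qquad 0\le n\le m.
\end{equation}
Put $T_n=T\setminus\Gamma_n$ and $u_n=\sum_{i\in T_n}|a_i|$. By \eqref{orth},
\[
\|f_n\|=F_{f_n}(f)\le\|f-\Phi\|+\lambda_nu_n .
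\]
Hence
\begin{equation}\label{lam}
\lambda_nu_n\ge\tfrac\e2\|f_n\|>0,\qquad 0\le n\le m.
\end{equation}

\subsection{The iteration inequality}
The first half of the next proof is a form of the usual convergence estimate for the WCGA on the convex hull of the dictionary \cite{Tem01}.

\begin{lemma}\label{L_iter}
Let $k\le N$ and $n'=n+t(k)\le m$. If $A\subset T_{n'}$ and $|A|\le k$, then $\sum_{i\in A}|a_i|\le u_n/4$.
\end{lemma}
\begin{proof}
Put $\eta=\e/(16H(k))$ and $x_j=\e\|f_j\|/(2u_n)$ for $n\le j\le m$. The sequence $x_j$ is non-increasing. Since $u_j\le u_n$, \eqref{lam} gives $x_j\le\lambda_j\le1$.

Suppose that $2^i\eta\le1$, $x_j\le2^{i+1}\eta$ and $j'=j+L(2^i\eta)\le m$. Then $x_{j'}\le2^i\eta$. Otherwise we would have $\lambda_l>2^i\eta$ for $j\le l\le j'$, and $\Dav(L)$ would give $x_{j'}\le x_j/2\le 2^i\eta$.

Apply this repeatedly, starting at $j=n$ with the largest admissible $i$ and ending with $i=0$. We obtain $x_{n'}\le\eta$, that is, $\|f_{n'}\|\le u_n/(8H(k))$.

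The vector $\Phi-(f-f_{n'})$ has coefficient $a_i$ at each $i\in T_{n'}$. By \eqref{contra} its norm is at most $2\|f_{n'}\|$. The lemma now follows from \eqref{A3H}.
\end{proof}

\subsection{Counting the selected coefficients}

\begin{lemma}\label{L_count}
If $n+4\beta|T_n|\le m$, then there is $n'>n$ such that $|T_{n'}|<|T_n|$ and $n'+4\beta|T_{n'}|\le m$.
\end{lemma}
\begin{proof}
By \eqref{lam}, $K=|T_n|\ge1$. Let $\ell\ge0$ be the least integer with $2^\ell\ge K$. For $0\le j\le\ell$ put
\[
k_j=\min\{2^j,K\},\qquad n_0=n,\qquad n_{j+1}=n_j+t(k_j).
\]
Then $n_j-n<\beta2^j$, and in particular $n_{\ell+1}<n+4\beta K\le m$. Write $U_j=u_{n_j}>0$ and $d_j=K-|T_{n_j}|$.

Let $b_j$ be the sum of the numbers $|a_i|$, $i\in T_n$, after the $k_j$ largest have been removed. Thus $b_\ell=0$. Apply Lemma \ref{L_iter} at time $n_j$ to those of these $k_j$ indices that lie in $T_{n_{j+1}}$. This gives
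\begin{equation}\label{rec}
U_{j+1}\le\tfrac14U_j+b_j,\qquad0\le j\le\ell.
\end{equation}

Suppose that $d_j\le2^{j-2}$ for all $1\le j\le\ell+1$. Then $d_1=0$, so $U_1=U_0$. For $0\le j<\ell$ we have $d_{j+2}\le k_j$, and therefore
\[
U_{j+2}\ge b_j\ge U_{j+1}-\tfrac14U_j .
\]
By induction, $U_{j+1}\ge U_j/2$ for $0\le j\le\ell$. This contradicts \eqref{rec} with $j=\ell$.

Hence $d_j>2^{j-2}$ for some $1\le j\le \ell+1$. Then $n_j-n<4\beta d_j$, and we take $n'=n_j$.
\end{proof}

\subsection{End of the proof}
The hypothesis of Lemma \ref{L_count} holds for $n=0$. Iterating the lemma gives an infinite strictly decreasing sequence of cardinalities, which is absurd. This proves Theorem \ref{th_gen}.

Now assume $\D(s,c_1)$. Taking $f=\vp$ shows that $c_1\le1$. Since
\[
\|f_{j+1}\|\le\|f_j\|\big(1-c_1(\tau\lambda_j)^s\big),
\]
property $\Dav(L)$ holds with $L(\eta)=\lceil c_1^{-1}(\tau\eta)^{-s}\rceil$, and then $L^*(\eta)\le4c_1^{-1}(\tau\eta)^{-s}$. Theorem \ref{th_main} follows by taking $H(k)=Vk^r$.\qed

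\begin{remark}
We used \eqref{A3H} only with $|B|\le N+m$. So the result also covers redundant dictionaries with property $\At$ of finite depth, as in \cite{Tem14,Gar}.
\end{remark}

\section{The WCGA for the trigonometric system}\label{S_trig}

Let $s=\max\{2,p'\}$. The Hausdorff--Young inequality gives $\|\hat f\|_{\ell^s}\le\|f\|_p$, so $\At(1/s',V)$ holds with $V$ independent of $N$. By (F1) and Theorem \ref{th_main}, $\phi(N)\lesssim N^{s-1}$. This is the upper bound in Theorem \ref{th_trig}. The same proof applies on $\T^d$.

It remains to prove the lower bound for $1<p<2$. We first construct a long run of the algorithm for a weighted quadratic functional. We then reproduce this run in $L^p$.

We identify $\T$ with $[-\frac12,\frac12)$ and put
\[
z=e^{2\pi ix},\qquad a=\tfrac2p-1\in(0,1).
\]
In this section, implicit constants depend only on $p$.

\begin{proposition}\label{P_model}
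Let $M$ be large and $\rho(x)=|x|+1/M$. There are distinct $\vp_0,\dots,\vp_M\in\cD$, a positive trigonometric polynomial $W$, and $\K$-valued trigonometric polynomials $r_0,\dots,r_M$ such that, for $0\le n\le M$:
\begin{enumerate}
\item[(i)] $W\approx\rho^{2a}$ and $|r_n|\lesssim\rho^{-1-a}$;
\item[(ii)] $r_0-r_n\in[\vp_j]_{j<n}$, and $\ip{Wr_n}{\vp_j}=0$ for $j<n$;
\item[(iii)] $\ip{Wr_n}{\vp_n}=1$, and $|\ip{Wr_n}{\vp}|<1$ for all other $\vp\in\cD$.
\end{enumerate}
\end{proposition}

\subsection{Orthogonal polynomials}
Let $w$ be the multiple of $|1-z|^{2a}$ with integral $1$, and write $(u)_m=u(u+1)\cdots(u+m-1)$. For $m\ge1$ and $n\ge0$ put
\[
q_m=-\frac{(-a)_m}{m!},\qquad R_n(m)=q_m\frac{(n+1)_m}{(n+1+a)_m}\in(0,q_m).
\]
Recall that $q_m\approx m^{-1-a}$ and $\sum_{m\ge1}q_m=1$. The Fourier coefficients of $w$ are
\[
\hat w(\pm m)=\frac{(-a)_m}{(1+a)_m}=-R_0(m)\approx -m^{-1-2a}.
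\]
Define, on the circle,
\begin{equation}\label{szego}
Q_0=1,\qquad Q_{n+1}=zQ_n+\beta_nz^n\overline{Q_n},\qquad\beta_n=\frac a{n+1+a}.
\end{equation}
Each $Q_n$ is a monic polynomial in $z$ of degree $n$ with non-negative coefficients. These are the classical circular Jacobi polynomials, and \eqref{szego} is the Szeg\H o recursion (see \cite{Sim}). We verify the properties that we need. The numbers $\gamma_n=\prod_{j<n}(1-\beta_j^2)$ decrease from $1$ to a positive limit.

\begin{lemma}\label{L_coef}
For $n\ge0$,
\begin{equation}\label{wQ}
\frac{wQ_n}{\gamma_n}=z^n-\sum_{m\ge1}R_n(m)z^{n+m}-\sum_{m\ge1}\frac m{n+m}R_n(m)z^{-m}.
\end{equation}
\end{lemma}
\begin{proof}
The case $n=0$ is the formula for $\hat w$. Assume \eqref{wQ} for some $n$, and let $v(k)$ be the Fourier coefficients of $wQ_n/\gamma_n$. Those of $wQ_{n+1}/\gamma_n$ are $v(k-1)+\beta_nv(n-k)$.

Since $v(-1)=-\beta_n$, they vanish for $0\le k\le n$ and equal $1-\beta_n^2$ for $k=n+1$. With $u=n+1+a$ we have $\beta_n=a/u$ and
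\[
v(-m-1)=-R_n(m)\frac{m-a}{u+m},\qquad
(1-\beta_n^2)R_{n+1}(m)=R_n(m)\frac{(u+a)(n+1+m)}{u(u+m)}.
\]
The cases $k=n+1+m$ and $k=-m$ therefore reduce to the identities
\[
1+\frac au\cdot\frac{m-a}{u+m}=\frac{(u+a)(n+1+m)}{u(u+m)},\qquad
\frac{m-a}{u+m}+\frac au=\frac{(u+a)m}{u(u+m)}.\qedhere
\]
\end{proof}

\begin{lemma}\label{L_sums}
Put $\zeta=e^{\pi ix}$ and $P_n=\zeta^{-n}Q_n$. Then $|P_n|\lesssim(n+1)^a$. Moreover, for $0<|x|\le\frac12$, $\sigma=\pm1$ and $1/|x|\le j\le l$,
\[
\Big|\sum_{n=j}^l\sigma^nP_n(x)\Big|\lesssim|x|^{-1-a}.
\]
\end{lemma}
\begin{proof}
By \eqref{szego}, $|P_n|\le\prod_{j<n}(1+\beta_j)\lesssim(n+1)^a$. Since $w(0)=0$, the coefficients in \eqref{wQ} add up to zero. Hence, for $n\ge1$,
\[
|wQ_n|\le\sum_mq_m|1-z^m|+2\sum_m\frac{m\,q_m}{n+m}\lesssim|x|^a+n^{-a}.
\]
So $|P_n(x)|\lesssim|x|^{-a}$ when $n\ge1/|x|$.

Fix $x$, $\sigma$ and a large $l_0$. Let $Z$ be the maximum of the moduli of the sums in the statement over $1/|x|\le j\le l\le l_0$. Multiply the recursion $P_{n+1}=\zeta P_n+\beta_n\bar\zeta\,\overline{P_n}$ by $\sigma^{n+1}$ and add, to get
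\[
(1-\sigma\zeta)\sum_{n=j}^l\sigma^nP_n=\sigma^jP_j-\sigma^{l+1}P_{l+1}+\sigma\bar\zeta\sum_{n=j}^l\beta_n\sigma^n\overline{P_n}.
\]
We have $|1-\sigma\zeta|\ge2|x|$. By Abel summation, the last sum has modulus at most $\beta_jZ\le|x|Z$. Thus $2|x|Z\le O(|x|^{-a})+|x|Z$, which proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{P_model}}
We begin with the complex system. Enumerate $\mathbb Z$ as
\[
(k_0,k_1,k_2,\dots)=(0,1,-1,2,-2,\dots).
\]
Then $I_j=\{k_0,\dots,k_j\}$ is an interval of integers with endpoint $k_j$. Put $\vp_j=z^{k_j}$ and
\[
\pi_j=\gamma_j^{-1}\zeta P_j\quad(j\text{ odd}),\qquad
\pi_j=\gamma_j^{-1}\overline{P_j}\quad(j\text{ even}).
\]
Each $\pi_j$ is a trigonometric polynomial with non-negative coefficients and spectrum in $I_j$.

For $k\notin I_j$, let $m_j=\dist(k,I_j)$. Call $j$ \emph{near} (for $k$) if $k>0$ and $j$ is odd, or if $k<0$ and $j$ is even. Otherwise call $j$ \emph{far}. By Lemma \ref{L_coef}, $\widehat{w\pi_j}$ vanishes on $I_{j-1}$ and equals $1$ at $k_j$. At $k\notin I_j$ it equals $-t_j(k)$, where
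\[
0<t_j(k)\le q_{m_j}\quad(j\text{ near}),\qquad
0<t_j(k)\le\frac{m_j}{j+m_j}\,q_{m_j}\quad(j\text{ far}).
\]
For fixed $k$, the distances $m_j$ are distinct within each of the two classes, and $m_j\le|k|\le j+m_j$. Therefore
\begin{equation}\label{cols}
\sum_{j\text{ near}}t_j(k)<1,\qquad
\sum_{j\text{ far}}t_j(k)\le e(k):=\sum_{m\le|k|}\frac{m}{|k|}\,q_m<1,
\end{equation}
and $e(k)\to0$ as $|k|\to\infty$.

Let $c_j=1$ for $j\le M$, $c_j=\frac12$ for $M<j\le2M$, and $c_j=0$ for $j>2M$. Define
\[
r_n=\sum_{j\ge n}c_j\pi_j,\qquad 0\le n\le M.
\]
Then $r_0-r_n\in[\vp_j]_{j<n}$. The coefficient $\widehat{wr_n}(k_i)$ is $0$ for $i<n$ and $1$ for $i=n$. For $i>n$ it equals
\[
c_i-\sum_{n\le j<i}c_j\,t_j(k_i).
\]
We claim that this number lies in $(-1,1)$ when $M$ is large.
\begin{itemize}
\item If $i\le M$, then $c_i=1$, and the sum lies in $(0,2)$ by \eqref{cols}.
\item If $M<i\le2M$, then $c_i=\frac12$, and the sum lies in $(0,1+e(k_i))\subset(0,\frac32)$.
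\item If $i>2M$, then $c_i=0$, and $m_j>M/2$ for all $j\le M$. So the sum is positive and at most $\frac12+\sum_{m>M/2}q_m+e(k_i)<1$.
\end{itemize}
Thus (ii) and (iii) hold with $w$ in place of $W$.

Let $W$ be the Fourier partial sum of $w$ of order $2M$, and put
\[
\theta=\sum_{|k|>2M}|\hat w(k)|\approx M^{-2a}.
\]
Then $|W-w|\le\theta$. Also $W\ge W(0)=\theta$, because $\hat w(k)<0$ for $k\ne0$ and $w(0)=0$. Hence $W\approx w+\theta\approx\rho^{2a}$.

The polynomial $r_n$ has non-negative coefficients and spectrum in $[-M,M]$. It follows that $\widehat{Wr_n}(k)=\widehat{wr_n}(k)$ for $|k|\le M$, and that
\[
\widehat{wr_n}(k)\le\widehat{Wr_n}(k)\le0\qquad\text{for }|k|>M.
\]
So (ii) and (iii) hold for $W$.

The first bound in Lemma \ref{L_sums} gives $|r_n|\lesssim M^{1+a}$. It also shows that the terms with $j<1/|x|$ contribute $O(|x|^{-1-a})$ to $r_n(x)$. For the other terms, the second bound (with both signs $\sigma$) controls the partial sums of $P_j$ over even and over odd $j$ separately. The sequence $c_j/\gamma_j$ has uniformly bounded variation, so Abel summation gives $|r_n(x)|\lesssim|x|^{-1-a}$. This proves (i).

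For the real system, let $K=3M+1$ and $c=\|\cos2\pi x\|_p$. Replace $r_n$ by $2c\,\Re(z^Kr_n)$, and $\vp_j$ by $c^{-1}\cos2\pi(K+k_j)x$. The old polynomial $Wr_n$ has real coefficients and spectrum in $[-3M,3M]$. So the new one is
\[
2c\sum_{|k|\le 3M}\widehat{Wr_n}(k)\cos2\pi(K+k)x,
\]
and (i)--(iii) persist.\qed

\subsection{Two auxiliary lemmas}
The first lemma says that, after averaging over a suitable noise, $J$ is exactly linear on the unit ball.

\begin{lemma}\label{L_noise}
There are an a.e.\ continuous function $\Theta:[0,1)\to\K$, with $|\Theta|\le1$ and $\|\Theta\|_p>0$, and a constant $c_0>0$ such that, for $u\in\K$ and $|u|\le h$, $h>0$,
\[
\int_0^1J\big(u+h\Theta(t)\big)\,dt=c_0h^{p-2}u,\qquad
\int_0^1|u+h\Theta(t)|^p\,dt\ge h^p\|\Theta\|_p^p.
\]
\end{lemma}
\begin{proof}
Let $D=\dim_{\mathbb R}\K$ and $\alpha=p-2+D$, so that $0<\alpha<D\le2$. Let $\nu$ be the probability measure on the unit ball of $\K$ with density proportional to $(1-|v|^2)^{-\alpha/2}$. By the classical formula for the Riesz equilibrium measure of a ball (\cite{PS}; \cite[Ch.~II, \S3 and Appendix]{Lan}), the potential $\int|u-v|^{\alpha-D}d\nu(v)$ is a positive constant for $|u|<1$.

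Since $\Delta|u|^p=p\alpha|u|^{\alpha-D}$, the radial $C^1$ function $E(u)=\int|u+v|^pd\nu(v)$ has constant positive Laplacian in the ball. Hence
\[
E(u)=E(0)+\tfrac p2c_0|u|^2,\qquad |u|\le1,
\]
for some $c_0>0$. Both assertions follow, by differentiation and scaling, for any $\Theta$ with distribution $\nu$.

In the real case take $\Theta$ to be the inverse distribution function of $\nu$. In the complex case split the binary digits of $t$ into two independent uniform variables, and use one for the modulus and the other for the argument.
\end{proof}

For a function $G$ on $\T^3$ and $\omega\in\mathbb N$, put
\[
G^\omega(x)=G(x,\omega x,\omega x^2),\quad x\in[-\tfrac12,\tfrac12),\qquad
\widetilde G(x,y)=\int_\T G(x,y,t)\,dt.
\]

\begin{lemma}\label{L_equi}
Let $G$ be bounded and a.e.\ continuous. Then $\int_\T G^\omega\to\int_{\T^3}G$ as $\omega\to\infty$. Moreover, for every continuous function $G_0(x)$,
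\[
\limsup_{\omega\to\infty}\ \sup_{\vp\in\cD}|\ip{G^\omega-G_0}{\vp}|\le2\|\widetilde G-G_0\|_{L^1(\T^2)}.
\]
\end{lemma}
\begin{proof}
For an integer $l\ne0$, van der Corput's lemma gives
\[
\int_{-1/2}^{1/2} e^{2\pi i(l\omega x^2+ux)}dx=O(\omega^{-1/2}),
\]
uniformly in $u\in\mathbb R$. The first assertion follows for trigonometric polynomials, and then in general by Weyl's criterion.

For the second, choose a trigonometric polynomial $G_1$ with $\|G-G_1\|_1<\e$, and write
\[
G-G_0=(G-G_1)+(G_1-\widetilde G_1)+(\widetilde G_1-G_0).
\]
The middle term contributes $O(\omega^{-1/2})$, uniformly in $\vp$. For the other two, use $\|\vp\|_\infty\le2$ and apply the first assertion to their moduli. Finally let $\e\to0$.
\end{proof}

\subsection{The lower bound in Theorem \ref{th_trig}}
Fix $C>1$ and a large $M$, and take $W,r_n,\vp_n$ from Proposition \ref{P_model}. Let $Y\ge M$ and $\mu=c_2Y^{1-p}$, where $c_2=c_2(p)\le\frac12$ and $Y$ will be chosen below.

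\smallskip\noindent\emph{Step 1: the function.}
For a constant $b>0$, define a positive continuous function $h(x)$ by
\begin{equation}\label{defh}
(1-\mu)h^{p-2}+\mu\max\{h,Y\}^{p-2}=bW.
\end{equation}
This is possible because the left side is continuous and decreases strictly from $\infty$ to $0$ as a function of $h$. We have $bW\le h^{p-2}\le2bW$, and $2a/(2-p)=2/p=1+a$. So by (i) we can fix $b=b(p)$, independently of $\mu$ and $Y$, such that
\begin{equation}\label{hbounds}
|r_n|\le h\quad(0\le n\le M),\qquad\|h\|_p^p\lesssim\int_\T\rho^{-2}\lesssim M.
\end{equation}
For $x\in\T$ and $y,t\in[0,1)$, put
\[
U_n(x,y,t)=r_n(x)+\begin{cases}\max\{h(x),Y\}\,\Theta(y/\mu),&0\le y<\mu,\\ h(x)\,\Theta(t),&\mu\le y<1.\end{cases}
\]
We shall run the algorithm, with $\tau=1$, on $f=U_0^\omega$ for large $\omega$.

By Lemma \ref{L_noise} and \eqref{defh}, the function $G=J(U_n)$ satisfies
\begin{equation}\label{mean}
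G_0(x):=\iint G\,dy\,dt=c_0b\,W(x)r_n(x).
\end{equation}
For $y\ge\mu$ we have $\widetilde G=c_0h^{p-2}r_n$, which does not depend on $y$ and has modulus at most $c_0h^{p-1}$. For $y<\mu$ we have $|\widetilde G|\le(2\max\{h,Y\})^{p-1}$. Consequently
\[
\|\widetilde G-G_0\|_{L^1(\T^2)}\le2\|\widetilde G-c_0h^{p-2}r_n\|_{L^1(\T^2)}
\lesssim\mu\big(Y^{p-1}+\|h\|_p^{p-1}\big)\lesssim c_2 .
\]
We fix $c_2$ so small that
\begin{equation}\label{small}
2\|\widetilde G-G_0\|_{L^1(\T^2)}\le c_0b/2,\qquad 0\le n\le M.
\end{equation}

\smallskip\noindent\emph{Step 2: the selected elements.}
Let $g_{n,\omega}$ be the best approximation to $U_n^\omega$ from $[\vp_j]_{j<n}$. By Lemma \ref{L_equi}, the convex functions $g\mapsto\|U_n^\omega-g\|_p^p$ converge to $g\mapsto\|U_n-g\|^p_{L^p(\T^3)}$ on this finite-dimensional space. The convergence is pointwise, and hence locally uniform. The limit is strictly convex, and by \eqref{mean} and (ii) its gradient vanishes at $0$. Therefore $g_{n,\omega}\to0$, uniformly on $\T$.

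Suppose that $n<M$ and that the first $n$ selected elements are $\vp_0,\dots,\vp_{n-1}$. By (ii), $f_n=U_n^\omega-g_{n,\omega}$. Since $J$ is uniformly continuous, $J(f_n)-G^\omega\to0$ uniformly.

There are only finitely many $\vp\in\cD$ with $\ip{Wr_n}{\vp}\ne0$. For each of them, Lemma \ref{L_equi} and \eqref{mean} give
\[
\ip{Jf_n}{\vp}\longrightarrow c_0b\,\ip{Wr_n}{\vp}.
\]
The supremum of $|\ip{Jf_n}{\vp}|$ over all the other $\vp$ has upper limit at most $c_0b/2$, by Lemma \ref{L_equi} and \eqref{small}. In view of (iii), for large $\omega$ the next selected element is $\vp_n$.

By induction, for large $\omega$ the first $M$ selected elements are $\vp_0,\dots,\vp_{M-1}$. Integrating over $y<\mu$ and using Lemma \ref{L_noise}, we obtain
\begin{equation}\label{resid}
\lim_{\omega\to\infty}\|f_M\|_p=\|U_M\|_{L^p(\T^3)}\ge\|\Theta\|_p\,Y\mu^{1/p}.
\end{equation}

\smallskip\noindent\emph{Step 3: a sparse approximant.}
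Let $\Phi(y)=Y\Theta(y/\mu)\one_{[0,\mu)}(y)$, regarded as a function on $\T$. Then $|U_0-\Phi|\le2h$. Put $\e=\|\Theta\|_p/(3C)$. Extend $\Theta$ by zero to $\mathbb R$. By Jackson's theorem, for $l\geq2$ there is a $\K$-valued trigonometric polynomial $\Phi_l$ of degree at most $l$ with
\[
\|\Phi-\Phi_l\|_p\lesssim Y\mu^{1/p}\sup_{|\delta|\le1/(\mu l)}\|\Theta(\cdot+\delta)-\Theta\|_{L^p(\mathbb R)}.
\]
So $\|\Phi-\Phi_l\|_p\le\e Y\mu^{1/p}$ for $l=\lceil K/\mu\rceil$, with some $K=K(p,C)\ge1$.

Since $Y\mu^{1/p}=(c_2Y)^{1/p}$, by \eqref{hbounds} we can take $Y=AM$, with $A=A(p,C)\ge1$, so that $2\|h\|_p\le\e Y\mu^{1/p}$. The function $\Phi_l(\omega x)$ belongs to $\Sigma_{2l+1}$. Hence, by Lemma \ref{L_equi},
\[
\limsup_{\omega\to\infty}\sigma_{2l+1}(f)\le\|U_0-\Phi_l\|_{L^p(\T^3)}\le2\e Y\mu^{1/p}.
\]
Comparing with \eqref{resid}, we see that $\|f_M\|_p>C\sigma_{2l+1}(f)$ for large $\omega$.

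Finally, $2l+1\le C'M^{p-1}$ with $C'=C'(p,C)$. For large $N$, take $M=\lfloor(N/C')^{1/(p-1)}\rfloor$. Then $\phi(N)>M$, which completes the proof of Theorem \ref{th_trig}.\qed

\section{The WCGA for Haar and greedy bases}\label{S_haar}

For $p\le2$, Theorem \ref{th_haar} follows from Theorem \ref{th_main}, (F1) and (F2). From now on $p>2$.

\subsection{A criterion for property $\Dav$}
For a realization of the WCGA in $L^p$, put
\[
\delta_j=\lambda_j\|f_j\|^{p-1}=\sup_{\vp\in\cD}|\ip{Jf_j}{\vp}|,\qquad
W_j=\int|f_j|^{p-2}|\vp_{i_{j+1}}|^2 .
\]
We use the elementary inequality
\[
|u+v|^p\le|u|^p+p\,\Re\big(J(u)\bar v\big)+C_p\big(|u|^{p-2}|v|^2+|v|^p\big).
\]
Take $u=f_j$ and $v=t\vp_{i_{j+1}}$, where the scalar $t$ has the appropriate argument and $|t|$ is a small multiple of $\min\{\delta_j/W_j,\delta_j^{p'-1}\}$. After integrating we get
\begin{equation}\label{gain}
\|f_j\|^p-\|f_{j+1}\|^p\gtrsim\min\{\delta_j^2/W_j,\ \delta_j^{p'}\}.
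\end{equation}

By a \emph{block} we mean $m\ge2$ consecutive steps $n\le j<n+m$ with $f_j\neq0$, normalized by homogeneity so that $\|f_n\|=1$. We write $\ell=1+\log m$.

\begin{lemma}\label{L_crit}
Assume \eqref{gain} and $\At(1/p',V)$, with $V$ independent of $N$. Let $\alpha\ge0$, and suppose that in every block at least half of the steps satisfy
\begin{equation}\label{good}
W_j\lesssim m^{2/p-1}\ell^{2\alpha}+\delta_j^{2-p'}.
\end{equation}
Then $\phi(N)\lesssim N(1+\log N)^{p'\alpha}$.
\end{lemma}
\begin{proof}
Suppose that $\lambda_j\ge\eta$ throughout a block and that $\|f_{n+m}\|>\frac12$. Then $\delta_j\ge2^{1-p}\eta$. Adding \eqref{gain} over the steps that satisfy \eqref{good} gives
\[
1\gtrsim\min\{\eta^2m^{2/p'}\ell^{-2\alpha},\ \eta^{p'}m\}.
\]
Hence $m\lesssim\eta^{-p'}\ell^{p'\alpha}$. So $\Dav(L)$ holds with
\[
L(\eta)=\big\lceil K\eta^{-p'}(1+\log(1/\eta))^{p'\alpha}\big\rceil
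\]
for a large constant $K$, and $L^*\lesssim L$. Now apply Theorem \ref{th_gen} with $H(k)=Vk^{1/p'}$.
\end{proof}

\subsection{Proof of Theorem \ref{th_haar}}
The main point is that the Chebyshev step cannot concentrate the remainder on a dyadic interval.

\begin{lemma}\label{L_local}
For the Haar basis, every dyadic interval $R$ and all $j\ge n$ with $f_j\ne0$,
\[
\|f_j\|_{L^p(R)}\lesssim\|f_n\|_{L^p(R)}+\delta_j^{1/(p-1)}.
\]
\end{lemma}
\begin{proof}
The Haar expansion of $\one_R$ is $|R|+\sum_{I\supsetneq R}\pm|R||I|^{-1/p'}h_I$. The sum of the moduli of its coefficients is $O(|R|^{1/p})$. Hence
\[
\Big|\int_RJf_j\Big|\lesssim\delta_j|R|^{1/p}.
\]
Put $X=\|f_j\|_{L^p(R)}$ and $Y=\|f_n\|_{L^p(R)}$. The function $g=f_n-f_j$ lies in the span of the elements selected up to time $j$. Therefore $g\one_R$ is $c\one_R$ plus a combination of selected Haar functions, where $c$ is the mean of $g$ on $R$. Note that $|c|\le|R|^{-1/p}(X+Y)$. By \eqref{orth},
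\[
X^p=\int_RJ(f_j)\overline{f_n}-\bar c\int_RJf_j\le X^{p-1}Y+O\big(\delta_j(X+Y)\big).
\]
If $X>2Y$, this gives $X^{p-1}\lesssim\delta_j$.
\end{proof}

Consider a block, and let $\cT$ be the family of dyadic intervals $I$ with $\int_I|f_n|^p>1/m$. It is a finite tree with fewer than $m$ minimal elements. Put
\[
v(I)=\sum_{I'\in\cT,\ I'\subset I}\Big(\frac{|I'|}{|I|}\Big)^{2/p}\quad(I\in\cT),\qquad v(I)=1\quad(I\notin\cT).
\]

Let $I$ be the support of $\vp_{i_{j+1}}$, and partition it into the maximal dyadic subintervals $R\notin\cT$. If $I\in\cT$, each such $R$ has its parent in $\cT$. By H\"older's inequality and Lemma \ref{L_local},
\begin{equation}\label{Wv}
W_j\le\sum_R\Big(\frac{|R|}{|I|}\Big)^{2/p}\|f_j\|_{L^p(R)}^{p-2}
\lesssim v(I)\big(m^{2/p-1}+\delta_j^{2-p'}\big).
\end{equation}

Link each non-minimal element of $\cT$ to one of its children in $\cT$. This splits $\cT$ into fewer than $m$ chains of consecutive dyadic intervals. For $I\in\cT$, the chain through $I$ contributes $O(1)$ to $v(I)$. Any other chain that contributes has its largest element $I_0$ strictly inside $I$, and contributes $O((|I_0|/|I|)^{2/p})$. For each fixed $I_0$,
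\[
\sum_{I\supsetneq I_0}(|I_0|/|I|)^{2/p}\lesssim1 .
\]
Consequently $\sum_{I\in A}v(I)\lesssim|A|+m$ for every finite family $A$ of dyadic intervals.

The supports of the elements selected in the block are distinct, except that $[0,1)$ may occur twice. Thus $v(I)\lesssim1$ for at least half of the steps. By \eqref{Wv}, these steps satisfy \eqref{good} with $\alpha=0$. Lemma \ref{L_crit} and (F2) give $\phi(N)\lesssim N$.\qed

\subsection{Proof of Theorem \ref{th_tensor}\,(b)}
Consider a block, and put $u_j=|f_j|^{p/2}$. For $i<j$, \eqref{orth} and the weighted arithmetic--geometric mean inequality give
\[
\int u_j^2=\ip{Jf_j}{f_i}\le\int|f_j|^{p-1}|f_i|\le\frac{p-2}p\int u_j^2+\frac2p\int u_iu_j .
\]
Hence $\int u_iu_j\ge\int u_j^2$, that is,
\[
\|u_i-u_j\|_2^2\le\|f_i\|_p^p-\|f_j\|_p^p .
\]

We now use the Rademacher--Menshov argument. Each $u_j-u_n$ is a sum of increments of $(u_i)$ over dyadic intervals of indices, with at most one interval of each length. For each of the $O(\ell)$ lengths, the squared $L^2$ norms of all these increments add up to at most $1$. Thus $\|\max_ju_j\|_2\lesssim\ell$, and so $f^*=\max_j|f_j|$ satisfies $\|f^*\|_p\lesssim\ell^{2/p}$.

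By H\"older's inequality and (F3),
\begin{equation}\label{sumW}
\sum_jW_j\le\|f^*\|_p^{p-2}\Big\|\Big(\sum_j|\vp_{i_{j+1}}|^2\Big)^{1/2}\Big\|_p^2\lesssim m^{2/p}\ell^{2(\kappa+1-2/p)}.
\end{equation}
So half of the steps satisfy \eqref{good} with
\[
\alpha=\kappa+1-\tfrac2p=(d+1)\big(\tfrac12-\tfrac1p\big).
\]
The result follows from Lemma \ref{L_crit} and (F2).\qed

\subsection{Proof of Theorem \ref{th_tensor}\,(a)}
For the norm $\tri\cdot$, the Chebyshev step simply deletes the selected coefficients. In particular, $Sf_j\le Sf_n$ for $j\ge n$. If $f=\sum c_Ih_I$, differentiating the norm gives
\begin{equation}\label{FLP}
\tri f^{p-1}|F_f(h_I)|=|c_I|\,W_I(f),\qquad W_I(f)=\int(Sf)^{p-2}h_I^2 .
\end{equation}
Since $(1-u)^{p/2}\le1-u$ for $0\le u\le1$, deleting $c_I$ decreases $\tri f^p$ by at least $|c_I|^2W_I(f)$. Thus \eqref{gain} holds with $\delta_j=\lambda_j\tri{f_j}^{p-1}$ and $W_j=W_I(f_j)$, where $h_I$ is the selected element.

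The computation \eqref{sumW}, with $Sf_n$ in place of $f^*$, gives $\sum_jW_j\lesssim m^{2/p}\ell^{2\kappa}$. Property $\At(1/p',V)$ holds by (F2) and the equivalence of the norms. The upper bound follows from Lemma \ref{L_crit} with $\alpha=\kappa$.

For the lower bound we adapt the example in \cite[\S5]{DGHKT}, exchanging the roles of its two parts. Let $A$ be the family of dyadic rectangles of measure $2^{-n}$ in $[0,\frac12)^d$, so that $M=|A|\approx n^{d-1}2^n$. Let $B$ consist of $N$ disjoint dyadic rectangles in $[\frac12,1)^d$. For $A'\subset A$ write $g_{A'}=\sum_{I\in A'}h_I$, and put
\[
f=g_A+b\sum_{I\in B}h_I,\qquad X=n^{(d-1)/2}2^{n/p}.
\]
Each point lies in $O(n^{d-1})$ rectangles of $A$, so $\sigma_N(f)\le\tri{g_A}\lesssim X$.

If $|A'|\ge M/2$, then $\tri{g_{A'}}\ge\|Sg_{A'}\|_2\gtrsim X$. Since $\sum_{I\in A'}W_I(g_{A'})=\tri{g_{A'}}^p$, some $I\in A'$ has $W_I(g_{A'})\gtrsim X^p/M$. On the other hand, the quantity \eqref{FLP} equals $b^{p-1}$ for $I\in B$.

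Choose $b^{p-1}=cX^p/M$ with $c$ small. Then, for $\tau=1$, the first $\lfloor M/2\rfloor$ selections lie in $A$, and the remainder has norm at least $bN^{1/p}$. So \eqref{leb} fails for $m=\lfloor M/2\rfloor$ as soon as $N$ exceeds a large constant times
\[
(X/b)^p\approx M\,(M/X^p)^{p'-1}\approx M\,n^{-p'\kappa}.
\]
Taking the largest such $n$ gives $\phi(N)\gtrsim N(1+\log N)^{p'\kappa}$.\qed

\end{document}
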